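# Extremal magnitude from random cuts and one test vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leinster and Meckes constructed compact spaces of negative type with infinite magnitude. They also proved the one-point property for compact subsets of finite-dimensional subspaces of $L_1$. We give short proofs of both theorems from the definitions. Infinite magnitude follows from evaluating a quadratic form at one explicit vector. Positive definiteness and the one-point property follow from the two extreme outcomes of a finite set of coin tosses.

## 1. Introduction

For a finite metric space $F$, let $Z_F=(e^{-d(x,y)})_{x,y\in F}$. A metric space $A$ is *positive definite* if $Z_F$ is positive definite for every nonempty finite $F\subseteq A$. The *magnitude* $\operatorname{Mag}(F)$ is then the sum of the entries of $Z_F^{-1}$, and for compact $A$,
$$\operatorname{Mag}(A)=\sup\{\operatorname{Mag}(F): F\subseteq A\text{ finite}\}.$$

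Write $tA$ for $A$ with its metric multiplied by $t>0$. In a normed space we identify $tA$ with the dilate of $A$. The space $A$ has *negative type* if every $tA$ is positive definite. The equivalent classical condition is that $\sum v_xv_y\,d(x,y)\le0$ for all finitely supported real $v$ with $\sum v_x=0$. We verify both conditions directly.

The two main theorems of [1] are the following.

**Theorem A** ([1, Theorem 2.1]). *Let $a_i>0$, with $a_i\to0$ and $\sum a_i=\infty$. Let $X$ be the closed convex hull of $\{a_1e_1,a_2e_2,\dots\}$ in $\ell_1$. Then $X$ is compact and of negative type, and $\operatorname{Mag}(tX)=\infty$ for every $t>0$.*

**Theorem B** ([1, Theorem 3.1]). *Let $A$ be a nonempty compact subset of a finite-dimensional subspace of $L_1[0,1]$. Then $\operatorname{Mag}(A)<\infty$, and $A$ has the one-point property: $\operatorname{Mag}(tA)\to1$ as $t\to0^+$.*

### Previous proofs

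Leinster and Meckes derive both theorems from their formula for the magnitude of a convex body in $\ell_1^N$ in terms of $\ell_1$ intrinsic volumes [2, Theorem 4.6]. For Theorem B they also use inequalities between these volumes, approximation by subspaces of $\ell_1^N$, and Gromov–Hausdorff semicontinuity of magnitude. Meckes's later proof of Theorem B [6] rests on the same formula.

The simplest proof of Theorem A that I know is due to Bouafia [3]. He observes that $X$ contains an $\mathbb R$-tree of infinite length, and proves that a compact $\mathbb R$-tree of length $L$ has magnitude $1+L/2$. This uses the weight measure of an interval, a wedge-sum formula and approximation by simplicial trees. One can shorten that route by using only the formula for finite trees [3, §3.1], which follows by induction from Leinster's wedge-sum formula [4, Proposition 2.3.2].

The simplest proof of Theorem B that I know is implicit in Pendyala [7, proofs of Theorems 3.1 and 5.1]. He uses the Blaschke–Lévy representation to embed the unit ball, with the square root of its metric, in a Hilbert sphere. A power series expansion and the Schur product theorem then bound the magnitude by the exponential of the maximal distance energy.

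All these routes also need, as a separate theorem, the positive definiteness of $\ell_1$ or $L_1$. This comes from Schoenberg's theory; see [5, §3].

### What is new

The contribution is a simpler proof of both theorems at full strength. It quotes no result on magnitude, negative type or integral geometry.

* For Theorem A, the one-line estimate (4) replaces the exact formulas for convex bodies, trees and wedge sums. No magnitude is computed and no weighting equation is solved.
* Theorem B and the positive definiteness needed in both theorems are read off from the single identity (3). This replaces the approximation arguments, the Hilbert space embedding, the Schur product theorem and Schoenberg's theorem.

Some ingredients are borrowed. The idea of looking along the coordinate axes of $X$ is Bouafia's. Formula (1) is standard [4, Proposition 2.4.3], as is the cut decomposition (2) [8]. Representing the kernel $e^{-\|x-y\|_1}$ by a random partition is familiar in machine learning [9, 10], but I have not seen it used to bound magnitude. All the facts we use from these sources are proved below.

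## 2. The proofs

For a nonempty finite metric space $F$, a vector $v\in\mathbb R^F$ and a subset $B\subseteq F$, put
$$v(B)=\sum_{x\in B}v_x,\qquad Q(v)=\sum_{x,y\in F}v_xv_y\,e^{-d(x,y)}.$$
Suppose that $Z_F$ is positive definite, and let $w=Z_F^{-1}\mathbf 1$. In the inner product $\langle u,v\rangle=u^{\mathsf T}Z_Fv$ we have $\langle w,v\rangle=v(F)$ and $\langle w,w\rangle=\operatorname{Mag}(F)$. So the Cauchy–Schwarz inequality gives
$$\operatorname{Mag}(F)=\max_{v\ne0}\frac{v(F)^2}{Q(v)}.\tag{1}$$
Taking $v$ supported at one point shows that $\operatorname{Mag}(F)\ge1$.

### Random cuts

Let $(\Omega,\mu)$ be any measure space, so that the real space $L_1(\mu)$ may be $\ell_1$ or $L_1[0,1]$. For a nonempty finite $F\subseteq L_1(\mu)$, define
$$W(F)=\int_\Omega\Bigl(\max_{x\in F}x(\omega)-\min_{x\in F}x(\omega)\Bigr)\,d\mu(\omega)<\infty .$$

**Lemma.** *The matrix $Z_F$ is positive definite, and $\operatorname{Mag}(F)\le e^{W(F)}$.*

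*Proof.* A *cut* is a nonempty proper subset $S$ of $F$. It *separates* two points if it contains exactly one of them. Give it the weight
$$\lambda_S=\int_\Omega\Bigl(\min_{x\in S}x(\omega)-\max_{y\in F\setminus S}y(\omega)\Bigr)_+\,d\mu(\omega).$$
The integrand is the length of the set of levels $s\in\mathbb R$ for which $\{z\in F:z(\omega)>s\}$ equals $S$. Up to endpoints, the set $\{z\in F:z(\omega)>s\}$ separates $x$ and $y$ exactly when $s$ lies between $x(\omega)$ and $y(\omega)$. It is a cut exactly when $s$ lies between the least and greatest of the values $z(\omega)$. Integrating over $\omega$ gives
$$\sum_{S\text{ separates }x,y}\lambda_S=\|x-y\|_1,\qquad \sum_S\lambda_S=W(F).\tag{2}$$

Now select each cut $S$ independently with probability $1-e^{-\lambda_S}$. Partition $F$ into blocks, putting two points in the same block when no selected cut separates them. By (2), the points $x$ and $y$ share a block with probability $e^{-\|x-y\|_1}$. Hence
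$$Q(v)=\mathbb E\sum_{\text{blocks }B}v(B)^2.\tag{3}$$

With some probability $p>0$, *every* cut of positive weight is selected. Then all blocks are singletons, by (2). So $Q(v)\ge p\sum_xv_x^2$, and $Z_F$ is positive definite.

With probability $e^{-W(F)}$, *no* cut is selected. Then the only block is $F$. So $Q(v)\ge e^{-W(F)}v(F)^2$, and (1) gives the bound. ∎

The lemma applies to every dilate of $F$, so every subset of $L_1(\mu)$ has negative type. The classical condition is also immediate from (2): if $v(F)=0$, then
$$\sum_{x,y}v_xv_y\|x-y\|_1=-2\sum_S\lambda_S\,v(S)^2\le0.$$

### Proof of Theorem A

We have just seen that $X$ has negative type.

Given $\varepsilon>0$, choose $N$ with $a_i\le\varepsilon$ for all $i>N$. The conditions $0\le x_i\le a_i$ and $\sum_{i>N}x_i\le\varepsilon$ are closed and convex, and hold at every $a_je_j$. They therefore hold on $X$, so $X$ lies within distance $\varepsilon$ of the compact box $\prod_{i\le N}[0,a_i]$. Thus $X$ is totally bounded. Being closed in $\ell_1$, it is compact.

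Fix $t>0$ and $N\ge1$. Since $0=\lim a_ie_i\in X$, the space $tX$ contains
$$F=\{0,f_1,\dots,f_N\},\qquad f_i=ta_ie_i.$$
Put $q_i=e^{-\|f_i\|_1}$, so that $e^{-\|f_i-f_j\|_1}=q_iq_j$ for $i\ne j$. Let $v$ take the value $1$ at each $f_i$ and the value $-\sum_{i\le N}q_i$ at $0$. Then $v(F)=\sum_{i\le N}(1-q_i)>0$. The terms of $Q(v)$ involving the point $0$ add up to $-(\sum_{i\le N} q_i)^2$, so
$$Q(v)=\sum_{i,j=1}^N\bigl(e^{-\|f_i-f_j\|_1}-q_iq_j\bigr)=\sum_{i=1}^N(1-q_i^2)\le2\,v(F).\tag{4}$$
By (1),
$$\operatorname{Mag}(tX)\ge\operatorname{Mag}(F)\ge\frac{v(F)}2=\frac12\sum_{i=1}^N\bigl(1-e^{-ta_i}\bigr).$$
This tends to infinity with $N$, because $(1-e^{-ta_i})/a_i\to t$ and $\sum a_i=\infty$. ∎

### Proof of Theorem B

Let $g_1,\dots,g_n$ be a basis of a subspace containing $A$. By compactness, the coordinates of the points of $A$ in this basis are bounded in absolute value by some $C$. So each $x\in A$ satisfies $|x|\le h$ almost everywhere, where $h=C\sum_k|g_k|\in L_1$.

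Every nonempty finite $F\subseteq tA$ therefore has $W(F)\le2t\|h\|_1$. By the lemma,
$$1\le\operatorname{Mag}(tA)\le e^{2t\|h\|_1}\qquad(t>0).$$
Both assertions follow. ∎

## 3. Two by-products

Neither of the following is needed for Theorems A and B.

**The quantitative bounds of [1].** If $K$ cuts are selected in the lemma, there are at most $2^K$ blocks. By Cauchy–Schwarz, $\sum_Bv(B)^2\ge2^{-K}v(F)^2$. By independence and the arithmetic–geometric mean inequality,
$$\mathbb E\,2^{-K}=\prod_S\frac{1+e^{-\lambda_S}}2\ge\prod_Se^{-\lambda_S/2}=e^{-W(F)/2}.$$
Hence (1) and (3) give $\operatorname{Mag}(F)\le e^{W(F)/2}$. In $\ell_1^N$, the quantity $W(F)$ is the sum of the coordinate widths of $F$, so this recovers [1, Corollary 3.4].

Now let $P$ be the convex hull of $p_1,\dots,p_m\in L_1$. Pointwise,
$$\max_kp_k-\min_kp_k\le\sum_{k<m}|p_k-p_m|.$$
So $W(F)\le(m-1)\operatorname{diam}P$ for every nonempty finite $F\subseteq P$, and
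$$\operatorname{Mag}(P)\le\exp\bigl(\tfrac12(m-1)\operatorname{diam}P\bigr).$$
This is [1, Corollary 3.9] with the exponent halved.

**The test vector does not need a tree.** Let $f_1,f_2,\dots$ be distinct nonzero elements of $L_1(\mu)$ with $\|f_i\|_1\to0$ and $\sum\|f_i\|_1=\infty$. Suppose that, for some fixed $k$, at most $k$ of them are nonzero at almost every point. Then the compact set $\{0,f_1,f_2,\dots\}$ has infinite magnitude at every scale.

The hypotheses are invariant under scaling, so it suffices to treat scale $1$. Define $F$, $q_i$ and $v$ as in the proof of Theorem A, and put $s_N=\sum_{i\le N}\|f_i\|_1$. The first equality in (4) still holds. Since $e^{-r}$ is $1$-Lipschitz on $[0,\infty)$,
$$e^{-\|f_i-f_j\|_1}-q_iq_j\le\|f_i\|_1+\|f_j\|_1-\|f_i-f_j\|_1\le2\int_{\{f_j\ne0\}}|f_i|\,d\mu .$$
Summing over $i,j\le N$ gives $Q(v)\le2ks_N$. The norms $\|f_i\|_1$ are bounded, so $v(F)\ge cs_N$ for some $c>0$ independent of $N$. By (1), $\operatorname{Mag}(F)\ge c^2s_N/(2k)$, which tends to infinity.
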